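\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title[Toroidal compactifications with non-linear fundamental group]{Toroidal compactifications of arithmetic ball quotients with non-linear fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct neat congruence lattices in $PU(3,1)$ whose toroidal compactifications have an infinite fundamental group with property (T) and with no complex linear representation of infinite image. We deduce that a conjecture of Eyssidieux on the Shafarevich morphism of arithmetic toroidal compactifications is false in every dimension $n\ge 3$. The method is to write the square of the log canonical class as a combination of rational modular curves, using reduction modulo $p$ and the Hodge index theorem.
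\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a compact K\"ahler manifold. Most known cases of the Shafarevich conjecture on holomorphic convexity rely on linear representations of $\pi_1(X)$. In the notation of \cite{E2}, the relevant properties are:
\begin{enumerate}
\item $SC(X)$: the universal covering space of $X$ is holomorphically convex.
\item $Q(X)$: if $\pi_1(X)$ is infinite, some representation $\pi_1(X)\to GL_N(\C)$ has infinite image.
\item $SSC(X)$: if $Z\to X$ is holomorphic, $Z$ is compact and connected, and the image of $\pi_1(Z)$ in $\pi_1(X)$ is infinite, then this image remains infinite in some representation $\pi_1(X)\to GL_N(\C)$.
\item $L(X)$: $\pi_1(X)$ embeds in some $GL_N(\C)$.
\end{enumerate}
Property $L$ implies $SSC$, which implies both $Q$ and $SC$.

\subsection{}
Let $\Gamma<PU(n,1)$ be a non-uniform arithmetic lattice. Assume it is \emph{neat}, meaning that it is torsion free and that its parabolic elements are unipotent. Then the toroidal compactification $\bar X_\Gamma$ of $\Gamma\backslash\B^n$ is a projective manifold.

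Eyssidieux \cite[Theorems 1.2 and 1.3]{E2} proved that $\bar X_\Gamma$ has maximal Albanese dimension and satisfies $Q$ whenever $\Gamma$ lies in a suitable finite index subgroup of a given arithmetic lattice. For $n=2$ he also obtained $SC$. Under an assumption of the same kind, Sarem \cite{Sar} showed that the universal covering space is Stein in every dimension. The natural question is whether the assumption can be removed, and \cite[Conjecture 1]{E2} predicts that it can.

\begin{conj}[Eyssidieux]
For every neat non-uniform arithmetic lattice $\Gamma<PU(n,1)$, property $SSC(\bar X_\Gamma)$ holds, with virtually abelian representations. Moreover, the Shafarevich morphism of $\bar X_\Gamma$ is induced by the Albanese map of a finite \'etale Galois cover.
\end{conj}

\subsection{}
We disprove this for all $n\ge3$. Let $\cO=\Z[i]$, and let $L=\cO^{n+1}$, with basis $e_0,\dots,e_n$, carry the form
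\[
h(x,y)=-x_0\bar y_0+x_1\bar y_1+\dots+x_n\bar y_n .
\]
Write $\Gamma(1)=U(L)$, and let $\Gamma(3)$ be its principal congruence subgroup of level $3$. Let $p\equiv1\pmod 4$ be a prime and write $p\cO=\p\bar\p$. Let $Sp_4(\F_p)$ be the group of the alternating form $\psi_0=x_0\wedge x_1+x_2\wedge x_3$. Put
\[
\Gamma_{n,p}=\{\gamma\in\Gamma(3)\ :\ \gamma \bmod \p\ \in\ Sp_4(\F_p)\times\{1_{n-3}\}\}.
\]
This is a neat congruence lattice in $PU(n,1)$. We denote its toroidal compactification by $\bar X_{n,p}$ and the boundary divisor by $D$.

\begin{theo}\label{thmA}
For all sufficiently large $p$, the threefold $\bar X=\bar X_{3,p}$ has the following properties.
\begin{enumerate}
\item $\pi_1(\bar X)$ is infinite. It contains $\Z^4$.
\item In $H^4(\bar X,\Q)$, the class $(K_{\bar X}+D)^2$ is a linear combination of classes of rational curves.
\item $\pi_1(\bar X)$ has Kazhdan's property (T), and every representation $\pi_1(\bar X)\to GL_N(\C)$ has finite image.
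\end{enumerate}
Thus $Q(\bar X)$ fails, every finite \'etale cover of $\bar X$ has trivial Albanese variety, and $\bar X$ has no Shafarevich morphism onto a projective variety.
\end{theo}

\begin{theo}\label{thmB}
Let $n\ge3$. For all sufficiently large $p$, the boundary of $\bar X_{n,p}$ contains an abelian surface $S$ such that $\pi_1(S)$ injects into $\pi_1(\bar X_{n,p})$ but has finite image under every representation $\pi_1(\bar X_{n,p})\to GL_N(\C)$. Hence $SSC$ and $L$ fail for $\bar X_{n,p}$, and so do both assertions of the conjecture.
\end{theo}

So the passage to a subgroup in \cite[Theorem 1.3]{E2} is necessary. In general it cannot be achieved by an \'etale cover of $\bar X_\Gamma$, nor be replaced by a lower bound on the covolume.

The symplectic level plays two roles. It is large enough for a numerical relation between modular curves to persist from level $3$ (Section \ref{sec3}). It is small enough for the cusps that do not ramify over level $3$ to be sparse, so that small cancellation applies (Section \ref{sec4}).

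\subsection{}
For general projective manifolds, counterexamples to $SC$ are given in \cite{OAI}. Hu and Wu \cite{HW} construct surfaces with infinite fundamental group and trivial profinite completion, for which $Q$ fails. What is new here is that $Q$ and $SSC$ fail for compactified Picard modular varieties. We use neither of these works.

The modular curve $X(3)$ already appears as a rational curve on toroidal compactifications in work of Memariansorkhabi and Yeung \cite{MY}. Proposition \ref{radon} is modelled on the decomposition of modular curves modulo $p$ into Igusa curves \cite{KM}, and rests on the integral models of \cite{HT,RSZ,L1,L2}. The use of unitarity on a building in Proposition \ref{nosigma} is in the spirit of the vanishing theorems of Garland and Casselman. When all cusps are sufficiently ramified, the fundamental group is infinite by \cite{HS}. Our manifolds contain rational curves, so that result does not apply, and we use the theorem of Clay, Mangahas and Margalit \cite{CMM} instead.

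\section{Toroidal compactifications and Gaussian lattices}

\subsection{Cusps}
We view $\B^n$ as the set of negative lines in $L\otimes_\cO\C$. Cusps are represented by primitive isotropic vectors $v\in L$. A root of unity congruent to $1$ modulo $3$ equals $1$. Hence $\Gamma(3)$ is neat, has trivial determinant, and embeds in $PU(n,1)$.

Let $\Gamma$ be neat. We recall some standard facts \cite{AMRT,E2}. The stabilizer $H_v<\Gamma$ of a cusp is a Heisenberg lattice, with infinite cyclic center $Z_v$. The boundary $D$ is a disjoint union of abelian varieties $D_v$ with negative normal bundle, and
\[
\pi_1(D_v)=H_v/Z_v,\qquad \pi_1(\bar X_\Gamma)=\Gamma^{tor}:=\Gamma/\langle Z_v : v \text{ a cusp}\rangle .
\]
The class $\omega=K_{\bar X_\Gamma}+D$ is the pull-back of an ample class on the Baily--Borel compactification. It is compatible with passing to sublattices, and $\omega-\varepsilon D$ is ample for small $\varepsilon>0$. If $\Gamma<\Gamma(1)$, then $Z_v=\Gamma\cap\langle T_v\rangle$, where
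\[
T_v(x)=x+i\,h(x,v)\,v .
\]

\subsection{Divisor classes}
Until the end of Section \ref{sec3} we take $n=3$. Let $X$ be a finite disjoint union of neat ball quotients. Let $N(X)\subset NS(\bar X)_\R$ be the space of classes $\beta$ such that $\beta\cdot\omega^2=0$ on each connected component and $\beta\cdot D_v^2=0$ for each $v$. Since $\omega\cdot D_v=0$ and $D_v^3>0$, for connected $X$ we have
\begin{equation}\label{split}
NS(\bar X)_\R=\R\omega\oplus\bigoplus_v\R D_v\oplus N(X).
\end{equation}
By the projection formula, pull-back along a finite cover preserves these spaces $N$ and the form
\[
(\beta,\beta')=-\frac{\beta\cdot\beta'\cdot\omega}{\omega^3}.
\]

\begin{lem}\label{hodge}
This form is positive definite on $N(X)$.
\end{lem}

\begin{proof}
We may assume that $X$ is connected. Let $0\neq\beta\in N(X)$. As $\beta\cdot(\omega-\varepsilon D)^2=0$, the Hodge index theorem gives $\beta^2\cdot(\omega-\varepsilon D)<0$. On the surface $D_v$, the class $\beta$ is orthogonal to the ample class $-D_v|_{D_v}$, so $\beta^2\cdot D_v\le0$. Hence $\beta^2\cdot\omega<0$.
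\end{proof}

If $X$ is an orbifold, we choose a neat Galois cover $X'$ and define $N(X)$ as the invariant part of $N(X')$. Intersection numbers are computed on $\bar X'$ and divided by the degree of the cover. Degrees on open curves are always taken on their compactifications.

\subsection{Unimodular planes}
A hermitian $\cO$-lattice is \emph{even} if all norms $h(x,x)$ are even, and \emph{odd} otherwise.

\begin{lem}\label{lattices}
Up to isometry, there is one unimodular hermitian $\cO$-lattice of signature $(2,0)$, one of signature $(3,1)$, and one of signature $(1,1)$ of each parity.
\end{lem}

\begin{proof}
In signature $(2,0)$, the form $\mathrm{Re}\,h$ is positive and unimodular of rank $4$, so it represents $1$. The lattice is therefore standard.

In the indefinite cases there is a primitive isotropic vector $v$: in rank $2$ because the determinant is $-1$, and in rank $4$ by Meyer's theorem. Choose $w$ with $h(w,v)=1$. Adding a multiple of $v$ to $w$ makes $h(w,w)$ equal to $0$ or $1$, which settles rank $2$. In rank $4$, the plane $\cO v+\cO w$ splits off and its complement is standard. Adding a unit vector of the complement to $w$ changes the parity of the plane, so the plane can be taken odd.
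\end{proof}

From now on, a \emph{unimodular plane} is a unimodular sublattice $M\subset L$ of signature $(1,1)$. It defines a complex geodesic $\D_M\subset\B^3$, and $L=M\oplus M^\perp$. By the lemma, the unimodular planes of each parity form one $\Gamma(1)$-orbit.

\subsection{Level one}

\begin{lem}\label{levelone}
$N([\Gamma(1)\backslash\B^3])=0$.
\end{lem}

\begin{proof}
The kernel of the restriction from $NS(\bar X)_\R$ to $H^2(X,\R)$ is spanned by the boundary divisors. By \eqref{split}, it suffices to show that $b_2(\Gamma(1)\backslash\B^3)\le1$.

Let $\Delta$ be the Deligne--Mostow lattice of weights $(1,1,1,1,1,3)/4$. By \cite{DM}, $\Delta\backslash\B^3$ is the space of ordered $5$-tuples in $\C$, no four of which coincide, modulo affine maps. This is $\mathbb P^3$ minus five points, so it has $b_2=1$. It remains to conjugate $\Delta$ into the image of $\Gamma(1)$.

The group $\Delta$ is the image of the pure braid group on five strands in a Burau representation of the full braid group \cite{DM,McM}. The standard generators act by reflections of order $4$,
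\[
s_j(x)=x+\tfrac{\zeta-1}{2}\,h(x,r_j)\,r_j,\qquad \zeta^2=-1 .
\]
Here $r_1,\dots,r_4$ is a basis with $h(r_j,r_j)=2$, $|h(r_j,r_{j+1})|=\sqrt2$, and all other products zero. These conditions determine the Gram matrix up to rescaling the $r_j$ by scalars of modulus one. We may therefore take
\[
r_1=(1+i)e_1,\quad r_2=e_1+e_2,\quad r_3=e_0+(1+i)e_2+e_3,\quad r_4=(1+i)e_3 .
\]
All products in $L'=\sum\cO r_j\subset L$ are divisible by $1+i$, so the $s_j$ preserve $L'$. The pure braid group is generated by conjugates of the squares of the generators. These act by $x\mapsto x-h(x,r)r$ with $r\in L'$, and hence preserve $L$.
\end{proof}

\section{Degrees on modular curves}\label{sec3}

In this section $p\equiv1\pmod4$ is an arbitrary prime.

\subsection{The tower at $p$}
Let $\Lambda=L\otimes\cO_\p\simeq\Z_p^4$ and $V=\Lambda/p\Lambda=L/\p L$. Since $p$ splits, the unitary group of $h$ over $\Q_p$ is $G=GL(\Lambda\otimes\Q_p)$. Put $K_0=GL(\Lambda)$ and $K_1=\ker(K_0\to GL(V))$. For a compact open subgroup $K<G$, consider the orbifold
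\[
X_K=[\,U(L[1/p])\backslash(\B^3\times G/K)\,].
\]
By Lemma \ref{lattices}, $G=U(L[1/p])K_0$. Thus $X_K=[\Gamma(1)\backslash(\B^3\times K_0/K)]$ when $K<K_0$.

The group $G$ acts by right translations on $\cH=\varinjlim_K N(X_K)$, and it preserves the scalar product of Lemma \ref{hodge}. Each space $\cH^K=N(X_K)$ is finite dimensional, and $\cH^{K_0}=0$ by Lemma \ref{levelone}. If $\p=(\varpi)$, the global scalar $\varpi/\bar\varpi$ acts trivially on the tower. Hence the scalar $p\in G$ fixes every $\Z_p^\times$-invariant vector of $\cH$.

Fix a unimodular plane $M$. The splitting $L=M\oplus M^\perp$ gives a decomposition $V=A_0\oplus B_0$ and a subgroup $G_M\simeq GL_2(\Q_p)^2$ of $G$. Consider the modular curves
\[
C_K=[\,(U(M[1/p])\times U(M^\perp[1/p]))\backslash(\D_M\times G_M/(G_M\cap K))\,]\longrightarrow X_K .
\]
For $K<K_0$, Lemma \ref{lattices} gives
\[
C_K=[\,(U(M)\times U(M^\perp))\backslash(\D_M\times (G_M\cap K_0)/(G_M\cap K))\,].
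\]
The transition maps between the $C_K$ are coverings of constant degree, and $G_M$ acts on this tower. Therefore
\[
\lambda(\beta)=\frac{\beta\cdot C_K}{\omega\cdot C_K}\qquad(\beta\in\cH^K)
\]
defines a $G_M$-invariant linear form on $\cH$.

To $\beta\in\cH^{K_1}$ we attach a function $f_\beta$ on the set of decompositions $V=A\oplus B$ into two planes:
\[
f_\beta(g^{-1}A_0,g^{-1}B_0)=\lambda(g\beta),\qquad g\in GL(V).
\]
The map $\beta\mapsto f_\beta$ is $GL(V)$-equivariant. We denote its image by $\mathcal F$. In what follows, $\ell$ always denotes a line of $V$ and $\eta$ a hyperplane.

\subsection{Reduction modulo $p$}

\begin{prop}\label{radon}
For every $f\in\mathcal F$ there are functions $\phi,\phi'$ such that
\[
f(A,B)=\sum_{\eta\supset B}\phi(A,\eta)=\sum_{\ell\subset A}\phi'(\ell,B).
\]
\end{prop}

\begin{proof}
Exchanging $\p$ and $\bar\p$ replaces $V$ by its dual, and $(A,B)$ by the pair of annihilators of $B$ and of $A$. It is thus enough to prove the first equality.

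\emph{Integral models.} Let $\mathsf W$ be the ring of Witt vectors of $\bar\F_p$. Identify an algebraic closure of $\mathsf W[1/p]$ with $\C$ so that $p\mathsf W\cap\cO=\bar\p$. Let $\cM$ be the smooth $\mathsf W$-scheme of principally polarized abelian fourfolds $\cA$ with a compatible $\cO$-action of signature $(3,1)$ and a level $3$ structure. The $p$-divisible group $\cA[\p^\infty]$ has height $4$ and dimension $1$. Let $\cM(\p)\to\cM$ classify Drinfeld level structures $V\to\cA[\p]$. We use the following results.
\begin{enumerate}
\item[(a)] $\cM(\p)$ is regular, and finite and flat over $\cM$. See \cite[Lemma III.4.1]{HT}, whose proof is local, and \cite[\S4]{RSZ}.
\item[(b)] $\cM$ has a smooth projective toroidal compactification $\bar\cM$ over $\mathsf W$. A map to $\cM$ from a dense open subset of a noetherian normal $\mathsf W$-scheme extends to a map to $\bar\cM$ whenever the abelian scheme extends to a semi-abelian scheme \cite[Theorem 6.4.1.1]{L1}. The condition on cones in that theorem is empty here, since the cones are half-lines.
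\item[(c)] For a smooth cone decomposition, a toroidal compactification defined by normalization is regular if its interior is \cite[\S14]{L2}. So the normalization $\bar\cM(\p)$ of $\bar\cM$ in $\cM(\p)$ is regular.
\end{enumerate}
By Lemma \ref{lattices}, $\cM(\p)_\C$ is a neat finite cover of $X_{K_1}$. Its toroidal compactification is $\bar\cM(\p)_\C$.

\emph{The curves.} Let $E/\mathsf W$ be the elliptic curve with complex multiplication by $\cO$ and complex fiber $\C/\cO$. The group $E[\p]$ is \'etale, hence constant. Fix an isomorphism $\alpha_0:B_0\to E^2[\p]$.

Let $\cY$ classify principally polarized abelian surfaces $\cA'$ with $\cO$-action of signature $(1,1)$, whose $2$-adic Tate module has the parity of $M$, together with a level $3$ structure on $\cA'\times E^2$. This is a smooth curve over $\mathsf W$, and $\cA'$ extends to a semi-abelian scheme over its smooth compactification $\bar\cY$ \cite{L1}. Let $\cY(\p)$ classify in addition Drinfeld structures $\alpha:A_0\to\cA'[\p]$, and let $\bar\cY(\p)$ be the normalization of $\bar\cY$ in it. For $g\in GL(V)$, set
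\[
j_g(\cA',\alpha)=(\cA'\times E^2,\ (\alpha\oplus\alpha_0)\circ g).
\]
By (b) and normality, this extends to a morphism $j_g:\bar\cY(\p)\to\bar\cM(\p)$. Put $\bar G_M=GL(A_0)\times GL(B_0)$. Over $\C$, the maps $j_{kg}$ with $k\in GL(B_0)$ together parametrize the inverse image of $C_{K_1}g$. Hence, for a constant $c>0$,
\begin{equation}\label{period}
\lambda(g\beta)=c\sum_{k\in\bar G_M}\deg j_{kg}^*\beta .
\end{equation}

\emph{Specialization.} A line bundle on $\bar\cM(\p)_\C$ is defined over a finite extension of $\mathsf W[1/p]$. The $j_g$ are defined over $\mathsf W$, so taking the norm of the bundle multiplies all its degrees on the $j_g$ by the same integer. By (c), the norm extends to $\bar\cM(\p)$. Thus $g\mapsto\deg j_g^*\beta$ is a real linear combination of functions $g\mapsto\deg j_g^*\mathcal L$, with $\mathcal L$ a line bundle on $\bar\cM(\p)$.

By flatness,
\[
\deg j_g^*\mathcal L=\sum_I m_I\deg (j_g|_I)^*\mathcal L,
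\]
where $I$ runs over the reduced irreducible components of the special fiber of $\bar\cY(\p)$ and $m_I$ is the multiplicity. The generic point of $I$ lies over $\cY$. At this point $\cA'[\p]$ is not \'etale, so $\alpha$ kills a line $\ell_I\subset A_0$. Consequently $j_{ug}|_I=j_g|_I$ for all $u\in1+\mathrm{Hom}(B_0,\ell_I)$. Grouping the components according to $\ell_I$, we obtain
\[
\deg j_g^*\beta=\sum_{\ell\subset A_0}d_\ell(g),
\]
where $d_\ell$ is left invariant under $1+\mathrm{Hom}(B_0,\ell)$.

Put $\delta_\ell(g)=c\sum_{k\in\bar G_M}d_{k\ell}(kg)$. Then $\lambda(g\beta)=\sum_{\ell\subset A_0}\delta_\ell(g)$ by \eqref{period}. Since $\delta_{k\ell}(kg)=\delta_\ell(g)$, the number $\delta_\ell(g)$ depends only on the triple $(\ell',A,B)=g^{-1}(\ell,A_0,B_0)$. The function $\delta_\ell$ is still left invariant under $1+\mathrm{Hom}(B_0,\ell)$, so it depends on $B$ only through $\eta=B+\ell'$. As $\ell'=A\cap\eta$, it is a function $\phi(A,\eta)$.
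\end{proof}

\subsection{A vanishing statement}
Let $Gr$ be the set of planes of $V$. Recall that the permutation module of $GL(V)$ on $Gr$ is a sum of three distinct absolutely irreducible modules,
\[
\R[Gr]=1\oplus\tau\oplus\sigma .
\]
The permutation modules on lines and on hyperplanes are both isomorphic to $1\oplus\tau$, and the incidence maps embed them in $\R[Gr]$.

\begin{prop}\label{nosigma}
Neither $1$ nor $\sigma$ occurs in $\mathcal F$.
\end{prop}

\begin{proof}
The trivial module does not occur, because $\cH^{K_0}=0$.

For a subspace $W\subset V$, let $\Lambda_W$ be its inverse image in $\Lambda$. Let $P<K_0$ be the stabilizer of $A_0$. The group $G$ acts transitively on pairs of lattices $\Lambda'\supset\Lambda''\supset p\Lambda'$ with $[\Lambda':\Lambda'']=p^2$, and $P$ is the stabilizer of $(\Lambda,\Lambda_{A_0})$. So for $\beta\in\cH^P$ we may define
\[
\beta[g\Lambda,g\Lambda_{A_0}]=g\beta\quad(g\in G),\qquad \beta[W]=\beta[\Lambda,\Lambda_W]\quad(W\in Gr).
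\]
There is an orthogonal decomposition $\cH^P=\cH^P_\tau\oplus\cH^P_\sigma$ according to the isotypic components of $\cH^{K_1}$. The following are equivalent:
\begin{equation}\label{sigma}
\beta\in\cH^P_\sigma;\qquad \sum_{W\supset\ell}\beta[W]=0\ \text{ for all }\ell;\qquad \sum_{W\subset\eta}\beta[W]=0\ \text{ for all }\eta .
\end{equation}

The number $\lambda(\beta[W])$ depends only on the position $(s,t)=(\dim W\cap A_0,\dim W\cap B_0)$ of $W$. Call it $F_{st}(\beta)$. These six numbers are the values of $f_\beta$: indeed $f_\beta(A,B)=F_{st}(\beta)$ with $s=\dim A_0\cap A$ and $t=\dim A_0\cap B$. Since $\sigma$ has a non-zero $P$-fixed vector, it suffices to show that all $F_{st}$ vanish on $\cH^P_\sigma$.

\emph{Step 1: linear relations.} For $f=f_\beta$, we may take $\phi$ and $\phi'$ in Proposition \ref{radon} to be $P$-invariant. If $A_0\cap A=0$, the $P$-orbit of a pair $(A,\eta)$ with $A\not\subset\eta$ depends only on whether $A_0\subset\eta$. Dually, if $A_0\cap B=0$, the orbit of $(\ell,B)$ with $\ell\not\subset B$ depends only on whether $\ell\subset A_0$. Hence
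\begin{equation}\label{rel}
(p+1)F_{01}=F_{02}+pF_{00},\qquad (p+1)F_{10}=F_{20}+pF_{00}.
\end{equation}
Let $u,u'\in\{0,1,p+1\}$ be the numbers of lines in $W\cap A_0$ and in $W\cap B_0$. By \eqref{rel}, there are linear forms $a,b,b'$ on $\cH^P$ such that
\[
\lambda(\beta[W])=a+bu+b'u'+\mu\,uu',\qquad \mu=F_{11}-F_{10}-F_{01}+F_{00}.
\]

If $\beta\in\cH^P_\tau$, then $\lambda(\beta[W])=\sum_{\ell\subset W}\vartheta(\ell)$ for a $\bar G_M$-invariant function $\vartheta$. This is affine in $(u,u')$, so $\mu(\beta)=0$.

If $\beta\in\cH^P_\sigma$, apply \eqref{sigma} to a line in $A_0$, and then to a line contained in neither $A_0$ nor $B_0$. This gives
\[
F_{20}+(p+1)F_{11}+(p^2-1)F_{10}=0,\qquad F_{11}+pF_{10}+pF_{01}+(p^2-p)F_{00}=0 .
\]
With $q=p^2+p+1$, these equations read
\[
qa+(p+1)^2b+(p+1)b'+(p+1)\mu=0,\qquad qa+(p+1)(b+b')+\mu=0 .
\]
A line in $B_0$ gives the first one with $b$ and $b'$ exchanged. Thus $b=b'=-\mu/(p+1)$ and $a=\mu/q$. On $\cH^P_\sigma$, every $F_{st}$ is therefore a multiple of $\mu$, and
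\begin{equation}\label{values}
F_{20}=-\frac{p(p+1)}{q}\,\mu,\qquad F_{11}=\frac{p(p^2+1)}{(p+1)q}\,\mu .
\end{equation}
Let $\xi\in\cH^P$ be the vector with $\mu=(\,\cdot\,,\xi)$. We have seen that $\xi\in\cH^P_\sigma$. It remains to prove that $\xi=0$.

\emph{Step 2: a symmetry of $\xi$.} Define an orthogonal involution $w$ of $\cH^P$ by $(w\beta)[\Lambda',\Lambda'']=\beta[\Lambda'',p\Lambda']$. Since $\lambda$ is $G_M$-invariant, $w$ exchanges $F_{20}$ and $F_{02}$ and preserves $F_{11}$.

Next, $\sum_W\beta[W]\in\cH^{K_0}=0$. This gives a relation among the $F_{st}$ with positive coefficients, symmetric in $s$ and $t$. Together with \eqref{rel}, it expresses $F_{00}$ and $F_{10}+F_{01}$ as combinations of $F_{20}+F_{02}$ and $F_{11}$. Hence $\mu\circ w=\mu$, that is, $w\xi=\xi$.

\emph{Step 3: a second vector of type $\sigma$.} For $\ell\subset\eta$ put $x(\ell,\eta)=\xi[\Lambda_\eta,\Lambda_\ell]$. We claim that
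\begin{equation}\label{sums}
\sum_{\ell\subset\eta}x(\ell,\eta)=0\ \text{ for each }\eta,\qquad \sum_{\eta\supset\ell}x(\ell,\eta)=0\ \text{ for each }\ell .
\end{equation}
By equivariance, \eqref{sigma} holds for $\xi$ with any lattice in place of $\Lambda$. In the first sum, $\Lambda_\ell/p\Lambda_\eta$ runs over the planes of $\Lambda_\eta/p\Lambda_\eta$ containing the line $p\Lambda/p\Lambda_\eta$. In the second, $x(\ell,\eta)=\xi[\Lambda_\ell,p\Lambda_\eta]$ by Step 2, and $p\Lambda_\eta/p\Lambda_\ell$ runs over the planes of $\Lambda_\ell/p\Lambda_\ell$ contained in the hyperplane $p\Lambda/p\Lambda_\ell$. This proves \eqref{sums}.

Define $\xi'\in\cH^P$ by
\[
\xi'[W]=\frac1{(p+1)^2}\sum_{\ell\subset W\subset\eta}x(\ell,\eta).
\]
For any line $\ell_0$, \eqref{sums} gives
\[
(p+1)^2\sum_{W\supset\ell_0}\xi'[W]=\sum_{\eta\supset\ell_0}\Big(p\,x(\ell_0,\eta)+\sum_{\ell\subset\eta}x(\ell,\eta)\Big)=0 .
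\]
So $\xi'\in\cH^P_\sigma$.

Suppose $\ell\subset A_0\subset\eta$. Then $\Lambda_\eta$ and $\Lambda_\ell$ are compatible with the splitting $M\oplus M^\perp$, and the second has index $p$ in the first in each summand. The pair is thus $G_M$-equivalent to $(\Lambda,\Lambda_W)$ with $W$ in position $(1,1)$. Hence $F_{20}(\xi')=F_{11}(\xi)$. By \eqref{values},
\begin{equation}\label{large}
(\xi',\xi)=\mu(\xi')=-\frac{p^2+1}{(p+1)^2}\,\|\xi\|^2 .
\end{equation}

\emph{Step 4: positivity.} Fix $\eta$. The vectors $x(\ell,\eta)$, $\ell\subset\eta$, have norm $\|\xi\|$ and sum zero. The stabilizer of $\eta$ in $K_0$ acts $2$-transitively on these lines. So the pairwise scalar products of the vectors are all equal, hence non-positive. The mean of any $p+1$ of them therefore has norm at most $\|\xi\|/\sqrt{p+1}$. Averaging over $\eta\supset A_0$ gives $\|\xi'\|\le\|\xi\|/\sqrt{p+1}$. Since
\[
\frac{p^2+1}{(p+1)^2}>\frac12>\frac1{\sqrt{p+1}},
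\]
equation \eqref{large} and the Cauchy--Schwarz inequality force $\xi=0$.
\end{proof}

\begin{coro}\label{sympl}
Let $\psi$ be a symplectic form on $V$ for which $A_0$ and $B_0$ are orthogonal, and let $K_\psi<K_0$ be the inverse image of $J=Sp(\psi)$. Then $\beta\cdot C_{K_\psi}=0$ for all $\beta\in N(X_{K_\psi})$.
\end{coro}

\begin{proof}
By Maschke's theorem, we can choose $\phi$ in Proposition \ref{radon} to depend linearly and equivariantly on $f\in\mathcal F$. Let $Fl$ be the set of flags $\ell\subset\eta$. Let $\Phi_f(\ell,\eta)$ be the mean of $\phi(A,\eta)$ over the planes $A$ with $A\cap\eta=\ell$. Then $f\mapsto\Phi_f$ is an equivariant map $\mathcal F\to\R[Fl]$.

The group $J$ is transitive on lines, so $\R[Gr]^J\subset1\oplus\sigma$. It has two orbits on $Fl$, according to whether $\eta=\ell^\perp$ or not. The number of Lagrangian planes between $\ell$ and $\eta$ is $p+1$ on the first orbit and $1$ on the second. Hence the incidence map $\R[Gr]^J\to\R[Fl]^J$ is onto, and $\R[Fl]^J$ lies in the isotypic components of $1$ and $\sigma$. By Proposition \ref{nosigma}, $\Phi_f=0$ for every $f\in\mathcal F^J$.

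Finally, $J$ is transitive on pairs $\ell\subset A$ with $A$ non-degenerate. So for $f=f_\beta\in\mathcal F^J$ we get $\lambda(\beta)=f(A_0,B_0)=(p+1)\Phi_f(\ell,\ell^\perp)=0$.
\end{proof}

\subsection{Rational curves}

\begin{prop}\label{relation}
In $H^4(\bar X_{3,p},\Q)$, the class $\omega^2$ is a linear combination of classes of rational curves.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of symplectic forms on $V$. Let $\Omega_M\subset\Omega$ consist of those for which the reductions of $M$ and $M^\perp$ are orthogonal. This is a single $\bar G_M$-orbit. The manifold $X=\Gamma(3)\backslash(\B^3\times\Omega)$ is a neat Galois cover of $X_{K_\psi}$, and its component through $\psi_0$ is $\Gamma_{3,p}\backslash\B^3$. For a parity $\epsilon\in\{ev,odd\}$, consider the curve
\[
\cC_\epsilon=\Gamma(3)\Big\backslash\coprod_{M\text{ of parity }\epsilon}\D_M\times\Omega_M\ \longrightarrow\ X .
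\]
It is the full inverse image of the curve $C_{K_\psi}$ of Corollary \ref{sympl}. Averaging over the Galois group shows that it has degree zero on all of $N(X)$.

\emph{The components are rational.} An element of $\Gamma(3)$ preserving $M$ has determinant $1$, and it acts trivially on the definite lattice $M^\perp$. The group $SU(M)$ fixes every form in $\Omega_M$. So each component of $\cC_\epsilon$ is the quotient of $\D_M$ by the level $3$ subgroup of $SU(M)$.

If $M$ is even, it has an isotropic basis $v,w$ with $h(v,w)=i$, in which $SU(M)=SL_2(\Z)$. The component is the open modular curve $Y(3)$, a sphere with $4$ punctures.

If $M$ is odd, the Cayley transform, which is invertible over $\cO[1/2]$, identifies $SU(M)$ with
\[
\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\Z)\ :\ a\equiv d,\ b\equiv c \pmod 2\right\}.
\]
This group is conjugate to $\Gamma_0(2)$. The component is then a triple cover of $Y(3)$ with two cusps over each cusp. It is a sphere with $8$ punctures.

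\emph{Intersection with the boundary.} Consider the boundary component of $\bar X$ attached to a pair $(v,\psi)$. If $v\in M$ and $\psi\in\Omega_M$, then $T_v^3$ preserves $M$ and $\psi$ and generates the center of the cusp group. So each cusp of $\cC_\epsilon$ meets the boundary transversally. The intersection number with this component is therefore the number of planes $M\ni v$ of parity $\epsilon$ with $\psi\in\Omega_M$, counted modulo the stabilizer of $(v,\psi)$ in $\Gamma(3)$.

Choose $w\in L$ with $h(w,v)=1$. The unimodular planes containing $v$ are the
\[
M_a=\cO v+\cO(w+a),\qquad a\in(\cO v+\cO w)^\perp\simeq\cO^2 .
\]
The stabilizer is unipotent, so it acts on the parameter $a$ by translations. The condition $\psi\in\Omega_{M_a}$ depends only on $a$ modulo $p$. The parity of $M_a$ is that of $h(w,w)+h(a,a)$. If $e$ is a unit vector of $\cO^2$, the map $a\mapsto a+pe$ thus preserves the condition, commutes with the stabilizer, and changes the parity. Hence $\cC_{odd}$ and $\cC_{ev}$ have the same intersection number with every boundary component.

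\emph{Conclusion.} Let $\cC$ be the part of the cycle $\cC_{odd}-\cC_{ev}$ lying on $\bar X_{3,p}$. It has degree zero on the last two summands of \eqref{split}. Its odd and even parts have the same number $m$ of cusps, and $m>0$ because $\psi_0\in\Omega_{\cO e_0+\cO e_1}$. On a totally geodesic curve $C$ we have $\omega\cdot \bar C=-2\chi(C)$. Therefore
\[
\omega\cdot\cC=2\Big(\frac68-\frac24\Big)m=\frac m2>0 .
\]
By \eqref{split}, $\cC$ is numerically equivalent to a positive rational multiple of $\omega^2$. For $1$-cycles with rational coefficients, numerical and homological equivalence agree, by the hard Lefschetz, Lefschetz $(1,1)$ and Hodge index theorems.
\end{proof}

\section{Fundamental groups of the compactifications}\label{sec4}

In this section $n\ge3$ is fixed and $\Gamma=\Gamma_{n,p}$.

\subsection{Deep and shallow cusps}
We have $Z_v=\langle T_v^{k_v}\rangle$, where $k_v=3$ if $T_v\bmod\p$ lies in $Sp_4(\F_p)\times\{1\}$, and $k_v=3p$ otherwise. Call $v$ \emph{shallow} in the first case and \emph{deep} in the second. A transvection of $Sp_4(\F_p)\times\{1\}$ is symplectic, so for shallow $v$ there is $c_v\in\F_p$ with
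\begin{equation}\label{shallow}
h(\cdot,v)\equiv c_v\,\psi_0(\cdot,v)\pmod\p .
\end{equation}
In particular, $v=e_0+e_2$ is deep.

Represent points of $\B^n$ by vectors with $h(x,x)=-1$, and normalize the metric by $\cosh d(x,y)=|h(x,y)|$. The sectional curvature then lies in $[-4,-1]$. Consider the horoballs $B_v=\{x: k_v|h(x,v)|^2\le1\}$. For distinct cusps $v,w$, direct computation gives
\begin{equation}\label{dist}
\begin{gathered}
d(B_v,B_w)=\log\big(\tfrac12\sqrt{k_vk_w}\,|h(v,w)|\big)\ge\log\tfrac32,\\
\sinh d(x,T_v^kx)=|k|\,|h(x,v)|^2 .
\end{gathered}
\end{equation}

\begin{lem}\label{sparse}
Let $\rho>0$, and let $p$ be large in terms of $\rho$. If a ball of radius $\rho$ meets at least two of the $B_v$, then all those it meets are shallow, and their centers lie on one complex geodesic.
\end{lem}

\begin{proof}
By \eqref{dist}, any two of them satisfy $\sqrt{k_vk_w}\,|h(v,w)|\le2e^{2\rho}$. So they are shallow for large $p$. The Gram determinant of three of the centers is an integer bounded in terms of $\rho$. By \eqref{shallow} it is divisible by $p$, since an alternating $3\times3$ matrix is singular. It therefore vanishes for large $p$. But three independent isotropic vectors span a non-degenerate space of signature $(2,1)$.
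\end{proof}

\subsection{Grouping the horoballs}

\begin{lem}\label{clusters}
There is a constant $c=c(n)$ with the following property. For every $R>2c$ and all $p$ large in terms of $R$, there is a $\Gamma$-invariant family $\mathcal Q$ of closed convex subsets of $\B^n$, pairwise at distance at least $R-2c$, such that every $B_v$ lies in a member of $\mathcal Q$ and every deep $B_v$ is itself a member.
\end{lem}

\begin{proof}
Call a complex geodesic $\D$ \emph{special} if it joins two shallow cusps $v,w$ with $d(B_v,B_w)\le R$. For large $p$, the number $h(v,w)$ is prime to $p$. Then the reductions of $T_v$ and $T_w$ generate the group $SL_2(\F_p)$ of the plane spanned by $v$ and $w$. This group contains the reduction of $T_u$ for every cusp $u$ of $\D$. So all cusps of a special geodesic are shallow.

Let $\D^\circ$ be the complement in $\D$ of the interiors of the horoballs centered on $\D$. The special geodesics lie in finitely many $\Gamma(1)$-orbits, independently of $p$, and the stabilizer of $\D$ in $\Gamma(1)$ acts cocompactly on $\D^\circ$. Hence every point of $\D^\circ$ lies within a distance, bounded in terms of $n$ and $R$, of two horoballs centered on $\D$. By Lemma \ref{sparse}, as $p\to\infty$ we have uniformly
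\begin{equation}\label{far}
d(\D^\circ,B_v)\to\infty\ \ (v\notin\partial\D),\qquad d(\D^\circ,\D'^\circ)\to\infty\ \ (\D\neq\D').
\end{equation}

Form the graph whose vertices are the horoballs and the special geodesics, with $B_v$ joined to $\D$ when $v\in\partial\D$. A \emph{cluster} is the union in $\B^n$ of the vertices of a connected component. By \eqref{dist}, \eqref{far} and the definition of special geodesics, distinct clusters are at distance at least $R$ for large $p$. A deep horoball is a cluster on its own.

We show that, for large $p$, clusters are quasiconvex with an absolute constant. Take a shortest path $B_{v_1},\D_1,B_{v_2},\dots,\D_{m-1},B_{v_m}$ in the graph. The common perpendicular of $B_{v_j}$ and $B_{v_{j+1}}$ lies in $\D_j$, and its endpoints lie in $\D_j^\circ$. Join consecutive perpendiculars by chords of the horoballs. By \eqref{far}, these chords are arbitrarily long for large $p$.

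Along any geodesic, the function $\varphi=|h(\cdot,v)|$ satisfies $\varphi''\ge\varphi$. So a chord of $B_v$ of length $l$ makes an angle with the inward normal whose cosine is at least $\tanh(l/2)$. We have thus built a broken geodesic in the cluster, with segments of length at least $\log\frac32$ and angles arbitrarily close to $\pi$. In a CAT$(-1)$ space, such a path is within Hausdorff distance $1$ of the segment joining its ends.

Any two points of a cluster are joined inside it by such a path, possibly empty, and at most four further segments. Quasiconvexity follows, since geodesic hexagons are uniformly thin.

In pinched negative curvature, the closed convex hull of a quasiconvex set lies in its $c$-neighborhood, with $c$ depending only on the space and on the quasiconvexity constant \cite[Proposition 2.5.4]{Bow}. Take for $\mathcal Q$ the closed convex hulls of the clusters.
\end{proof}

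\subsection{Filling the cusps}
We recall the theorem of Clay, Mangahas and Margalit \cite[Theorem 1.6]{CMM}, in the form given in \cite[Theorem 1.3 and the discussion following it]{BDD}.

Suppose a group acts isometrically on a family of metric spaces, compatibly with subsets $\pi_Y(Y')\subset Y$ defined for $Y'\ne Y$. Put $d_Y(Y',Y'')=\mathrm{diam}(\pi_Y(Y')\cup\pi_Y(Y''))$. Assume that, for some $\theta$:
\begin{enumerate}
\item[(P1)] $\mathrm{diam}\,\pi_Y(Y')\le\theta$;
\item[(P2)] if $d_Y(Y',Y'')>\theta$, then $d_{Y'}(Y,Y'')\le\theta$;
\item[(P3)] given $Y'$ and $Y''$, only finitely many $Y$ satisfy $d_Y(Y',Y'')>\theta$.
\end{enumerate}
Then there is a constant $\kappa$, depending only on $\theta$, with the following property. Let $N_Y<\mathrm{Stab}(Y)$ be an equivariant family of subgroups such that $d_Y(Y',gY')>\kappa$ for all $Y'\neq Y$ and all $1\ne g\in N_Y$. Then every element of the group generated by the $N_Y$ either lies in some $N_Y$, or is loxodromic on the projection complex and so stabilizes no member of the family.

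\begin{prop}\label{inject}
For all sufficiently large $p$ and every deep cusp $v$, the map $\pi_1(D_v)=H_v/Z_v\to\Gamma^{tor}$ is injective.
\end{prop}

\begin{proof}
\emph{The axioms.} Take any family of closed convex subsets of $\B^n$ at mutual distance at least $1$, with the nearest point projections $\pi_Y$. Since $\B^n$ is CAT$(-1)$, there is an absolute $\theta_0$ such that a segment $[x,x']$ with $d(\pi_Yx,\pi_Yx')>\theta_0$ passes within $1/3$ of $Y$. This gives (P1) with constant $\theta_0$.

If $d_Y(Y',Y'')>3\theta_0$, every segment from $Y'$ to $Y''$ passes within $1/3$ of $Y$. This gives (P3). Applied to a segment $[x,\pi_{Y'}x]$ with $x\in Y''$, it also gives $d_{Y'}(Y,Y'')\le2\theta_0+1/3$. So the axioms hold with $\theta=3\theta_0+1$, and $\kappa$ is an absolute constant.

Note also that an element of $\Gamma$ preserving two closed convex sets at distance at least $1$ is trivial. Indeed it preserves the bounded projection of one set to the other, and $\Gamma$ is discrete and torsion free.

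\emph{The constants.} The thick part of $\Gamma(3)\backslash\B^n$ is compact. So there is $\varepsilon\in(0,\frac12)$, depending only on $n$, such that any $1\neq g\in\Gamma(3)$ with $d(x,gx)<\varepsilon$ fixes a cusp $u$ with $3|h(x,u)|^2<1$. Choose $r>\kappa$ with $\kappa/\cosh(r-\kappa)<\varepsilon$. Apply Lemma \ref{clusters} with $R=2c+2r+1$.

For $Q\in\mathcal Q$, let $Y_Q$ be its closed $r$-neighborhood. The sets $Y_Q$ are convex and at mutual distance at least $1$. Let $N_Q$ be the group generated by the $Z_u$ with $B_u\subset Q$. It preserves $Q$, and the $N_Q$ together generate the kernel of $\Gamma\to\Gamma^{tor}$.

\emph{Displacement.} Let $1\ne g\in N_Q$ and $x\in\partial Q$. We claim that $d(x,gx)\ge\varepsilon$. Otherwise $g$ fixes a cusp $u$ as above. Since $g$ preserves both $B_u$ and $Q$, we must have $B_u\subset Q$. If $u$ is shallow, then $x$ is interior to $B_u$, which is absurd. If $u$ is deep, then $Q=B_u$ and $g\in Z_u$, so \eqref{dist} gives $\sinh d(x,gx)\ge1$. This is absurd too.

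Now let $y\in\partial Y_Q$, and suppose that $d(y,gy)\le\kappa$. The segment $[y,gy]$ stays at distance at least $r-\kappa$ from $Q$. Its projection to $Q$ therefore has length at most $\kappa/\cosh(r-\kappa)<\varepsilon$, contradicting the claim. So $g$ moves every point of $\partial Y_Q$ by more than $\kappa$. Projections of other members of the family lie in $\partial Y_Q$, and the theorem recalled above applies.

Finally, let $g\in H_v$ have trivial image in $\Gamma^{tor}$. It stabilizes $B_v\in\mathcal Q$, so it lies in some $N_Q$. If $Q\neq B_v$, it preserves both sets and is trivial. Otherwise $g\in N_{B_v}=Z_v$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Semipositive forms}

\begin{lem}\label{semipos}
Let $Y\to\bar X_{3,p}$ be a connected finite \'etale cover. A smooth closed semipositive $(1,1)$-form $\Theta$ on $Y$ which has degree zero on all rational curves vanishes identically. In particular, a morphism from $Y$ to a projective variety which contracts all rational curves is constant.
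\end{lem}

\begin{proof}
Rational curves lift to rational curves under \'etale covers. So Proposition \ref{relation} gives $\int_Y\Theta\wedge\omega^2=0$. The class $\omega$ is represented by a smooth semipositive form which is positive on a dense open set. Hence $\Theta=0$. For the last assertion, pull back a Fubini--Study form.
\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assertion (1) follows from Proposition \ref{inject}, applied to the deep cusp $e_0+e_2$. Assertion (2) is Proposition \ref{relation}.

Suppose that $\pi_1(\bar X)$ does not have property (T). By the theorem of Mok \cite{Mok} and Korevaar--Schoen \cite{KS}, $\bar X$ then carries a non-zero closed holomorphic $1$-form $\alpha$ with values in a flat unitary bundle of Hilbert spaces. The pull-back of $\alpha$ by any holomorphic map from $\mathbb P^1$ vanishes. So $\Theta=i\langle\alpha\wedge\alpha\rangle$ contradicts Lemma \ref{semipos}.

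Now let $\varrho:\pi_1(\bar X)\to GL_N(\C)$ be a representation. After passing to a finite \'etale cover $Y$, we may assume that the Zariski closure of its image is connected. Let $\varrho'$ be the induced representation in the quotient of this closure by its radical. By Selberg's lemma, we may also assume that $\varrho'$ has torsion free image.

A Zariski dense representation in a semisimple group, with torsion free image, has a Shafarevich morphism onto a normal projective variety (\cite{E1}, \cite[Th\'eor\`eme 6.3]{CCE}). This morphism contracts a subvariety exactly when the monodromy on its normalization is finite. For $\varrho'$, it contracts all rational curves, so it is constant by Lemma \ref{semipos}. Thus $\varrho'$ is trivial and $\varrho(\pi_1(Y))$ is solvable. A solvable quotient of a group with property (T) is finite. This proves (3).

By (3), all finite \'etale covers have $b_1=0$. A Shafarevich morphism of $\bar X$ contracts rational curves, and it is non-constant by (1). So its target cannot be projective.
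\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{thmB}]
Extending matrices by the identity embeds $\Gamma_{3,p}$ in $\Gamma_{n,p}$. This embedding sends $T_v^{k_v}$ to $T_v^{k_v}$, so it induces a homomorphism $\Gamma_{3,p}^{tor}\to\Gamma_{n,p}^{tor}$.

Let $v=e_0+e_2$. The inclusion of the cusp groups at $v$ induces a finite homomorphism from the boundary abelian surface of $\bar X_{3,p}$ at $v$ to $D_v\subset\bar X_{n,p}$. Let $S$ be its image. By Proposition \ref{inject}, $\pi_1(S)$ injects into $\Gamma_{n,p}^{tor}$ for large $p$.

A finite index subgroup of $\pi_1(S)$ lies in the image of $\Gamma_{3,p}^{tor}$. By Theorem \ref{thmA}(3), $\pi_1(S)$ thus has finite image in every complex linear representation of $\Gamma_{n,p}^{tor}$. So $SSC$ and $L$ fail.

Finite index subgroups of $\Gamma_{3,p}^{tor}$ have finite abelianization. Hence the Albanese map of any finite \'etale cover of $\bar X_{n,p}$ contracts each component of the inverse image of $S$. A Shafarevich morphism cannot contract $S$, so the second assertion of the conjecture fails as well.
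\end{proof}

\section{Concluding remarks}

Assertions (2) and (3) of Theorem \ref{thmA} hold for every prime $p\equiv1\pmod 4$. Only Section \ref{sec4} requires $p$ to be large, and we have not computed a bound.

We do not settle the conjecture for $n=2$. A different idea seems necessary there, since disjoint curves of negative self-intersection on a surface cannot span a class of positive square.

Nor do we decide $SC(\bar X_{3,p})$. If it holds, Theorem \ref{thmA} shows that the Shafarevich variety of this projective threefold is not projective. We also do not know whether $\pi_1(\bar X_{3,p})$ has infinite profinite completion.

\end{document}
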